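\documentclass[reprint,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exactly solvable breakup to non-breakup transition of air entrained by a
disk: critical exponents that vary continuously with confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-similar singularities of fluid interfaces usually have isolated values of
the scaling exponents. Ii and Okumura observed that air pulled into a viscous
liquid by a disk in a thin cell leaves the disk with or without breakup,
depending on the thickness $e$ of the lubricating films, and that the fitted
exponents drift with $e$. They suggested that there are uncountably many
universality classes. Here, we derive such a family from hydrodynamics. We solve
in closed form the gap-averaged equations for a slender air finger behind a disk
of thickness $D_0$ falling freely in a draining cell. Breakup occurs if and only
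if $e$ exceeds an explicit threshold $e_c$. With
$\tan^2(\pi\sigma/2)=2e^3/(D_0+2e)^3$, the exponents $(\beta,\Delta,\delta)$ are
$(\frac{1+\sigma}{2\sigma},\frac1{2\sigma},\frac1{1+\sigma})$ below the threshold
and $(2-\sigma,1,\frac1{2-\sigma})$ at it. Just above it, the length of the bubble
left on the disk scales as $(e-e_c)^{1/(1-2\sigma)}$. The scaling functions are
obtained exactly and do not depend on the disk radius, the viscosity, or the
initial shape. The theory concerns lengths much larger than the gap, and is not
a fit to the existing measurements, in which these scales are not separated.
\end{abstract}
\maketitle

\section{Introduction}

Near a singularity, the shape $h(z,t)$ of a fluid interface often takes the form
\begin{equation}
h\sim t'^{\beta}\,\Gamma(z/t'^{\Delta}),\qquad
\Gamma(\xi)\sim\xi^{1/\delta}\ \ (\xi\gg1),\label{ansatz}
\end{equation}
where $t'$ is the time remaining \cite{Barenblatt,EF}. This is also the form of
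the equation of state near a critical point \cite{Goldenfeld,Cardy}, and systems
sharing the exponents and the function $\Gamma$ are said to form a universality
class. For a drop breaking in air \cite{Eggers}, a bubble breaking in a viscous
liquid \cite{Doshi}, and a bubble breaking in a tube \cite{Pahlavan}, the
exponents are fixed rational numbers.

A different behavior has been reported for air entrained by a disk in a thin
cell. The first experiments gave $\beta=\Delta=1$ \cite{N2018,N2022}. Ii and
Okumura \cite{IO} then varied the thickness $e$ of the liquid films between the
disk and the walls. They found a transition from non-breakup to breakup as $e$
increases, and exponents that change with $e$. From fits over about one decade
at four values of $e$, they suggested an uncountable family of universality
classes, and recalled that marginal operators produce such families in other
systems. Later experiments on the post-breakup dynamics found an $e$-dependent
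master curve \cite{Yoshino} and several successive scaling regimes, whose origin
was left open \cite{Gu}. Renormalization group (RG) theories have also been
developed \cite{RG1,RG2,RG3}. For the non-confined bubble they give $\beta=1$ and
$\Delta=1/2$, with no free parameter in the exponents \cite{RG1,RG2}. To our
knowledge, neither the transition nor an $e$-dependent exponent has been derived
from equations of motion.

Here, we derive both, in the limit in which the flow can be averaged over the gap
and the air forms a slender finger. We obtain (I) the exact shape of the finger
and a sharp criterion for breakup, (II) two continuous families of universality
classes, with exponents and scaling functions given explicitly in terms of
$e/D_0$, and (III) the scaling function of the transition itself. The marginal
parameter is the ratio of the hydraulic mobility of the films to that of the
open gap.

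One ingredient is classical. A slit ending on the boundary between two media has
a singularity exponent that depends on their contrast, as is known for cracks
\cite{Zak,Erdogan} and for seepage in two-layer soils \cite{PK}. We also borrow
from the seepage problem the idea of treating the potentials of the two media
together by reflection. The new point is dynamical: the competition between the
two lowest modes of such a slit decides whether the air breaks up, and fixes the
exponents in time.

\section{Results}

\subsection{Model}\label{model}

A disk of radius $R$, thickness $D_0$, and density $\rho+\Delta\rho$ falls at
speed $V$ in the midplane of a vertical cell of gap $D=D_0+2e$. The liquid has
density $\rho$ and viscosity $\eta$, and may be drained from the bottom of the
cell. We work in the frame of the disk, with $x$ horizontal and $z$ measured
upward from the top of the rim. Polar coordinates are defined by $x=r\sin\theta$
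and $z+R=r\cos\theta$. The air occupies $|x|<h(z,t)$, $z>0$. We assume the
following.

(i) Inertia is negligible and all lengths in the plane are much larger than $D$,
so that the gap-averaged equations \cite{ST} apply.

(ii) The air fills the gap and does not enter the films. The liquid pressure $p$
has the same value, taken as zero, all along the meniscus.

(iii) The finger is slender, and its tip stays on the rim as long as this is
compatible with $h\ge0$. The small blunt region at the tip holds a negligible
volume and leaves the pressure outside it bounded.

These assumptions are examined in Sec.~\ref{validity}. The mobilities of the open
gap and of the pair of films are
\begin{equation}
K_1=\frac{D^3}{12\eta},\quad K_2=\frac{2e^3}{12\eta},\quad
\mu\equiv\frac{K_2}{K_1}=\frac{2e^3}{D^3}.
\end{equation}
Since the walls move upward at speed $V$, the liquid fluxes outside and inside
the rim are
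\begin{align}
\mathbf J_1&=(DV-K_1\rho g)\hat{\mathbf z}-K_1\nabla p_1,\nonumber\\
\mathbf J_2&=(eV-K_2\rho g)\hat{\mathbf z}-K_2\nabla p_2.\label{flux}
\end{align}
Both are divergence-free, so $p_1$ and $p_2$ are harmonic. Continuity of
pressure and of normal flux at $r=R$ gives
\begin{equation}
p_1=p_2,\qquad K_1\partial_rp_1=K_2\partial_rp_2+q\cos\theta,\label{rim}
\end{equation}
where
\begin{equation}
q=(D_0+e)(V-V_*),\qquad V_*=\frac{(K_1-K_2)\rho g}{D_0+e}.
\end{equation}

For a slender finger, the condition $p_1=0$ is imposed on the slit $x=0$, $z>0$.
The leading far field of a slit is
\begin{equation}
p_1\simeq A(t)\sqrt{r/R}\,\sin(\theta/2),\qquad 0<\theta<2\pi.\label{far}
\end{equation}
The amplitude $A$ represents the bath. Suppose that the free surface is at
$z=L\gg R$ and that the liquid is drained at mean speed $U_0$. Away from the
disk, the pressure is then $P'\,\mathrm{Re}\sqrt{(L-z+ix)^2-L^2}$, with
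$P'=(D/K_1)(U_g-U_0)$, where $U_g=K_1\rho g/D$ is the speed of free drainage.
Hence $A=P'\sqrt{2LR}$, which is raised by slowing the drainage. We take the slit
to be semi-infinite and use $A(t)$ as the control parameter.

\subsection{Closed equation for a slender finger}

For $V=V_*$ and $A=0$, the pressure vanishes everywhere. In this
\textit{neutral state}, the liquid moves past the disk at the uniform speed
\begin{equation}
W=V_*-U_g=\frac{\rho g\,e\,(D^2-2e^2)}{12\eta\,(D_0+e)}>0.\label{W}
\end{equation}
The slender theory is the linearization about this state, with $V-V_*$, $A$, and
$h$ of first order.

Consider the liquid crossing a curve drawn from the symmetry axis below the tip
to the point $(h,z)$ of the interface. The uniform stream brings in $DWh$, and
the disturbance brings in $D\Psi$, where
\begin{equation}
\Psi(z,t)=\frac{K_1}{D}\int_0^z\partial_xp_1(0^+,y,t)\,dy.
\end{equation}
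This inflow displaces the air below the level $z$, so that
\begin{equation}
\frac{\partial}{\partial t}\int_0^zh(y,t)\,dy+Wh=-\Psi.\label{closed}
\end{equation}
Equivalently, $\partial_th+W\partial_zh=-\partial_z\Psi$ with $h(0,t)=0$.
Integration along the characteristics gives
\begin{equation}
h(z,t)=-\frac1W\int_0^z(\partial_z\Psi)\Bigl(y,\,t-\frac{z-y}{W}\Bigr)dy
\label{char}
\end{equation}
for $z<W(t-t_0)$, where $t_0$ is the initial time. The initial shape is thus
swept away from the disk in a finite time, and we study the solution
(\ref{char}).

\subsection{Exact pressure field}

We define the exponent
\begin{equation}
\sigma=\frac2\pi\arctan\sqrt{\frac{2e^3}{(D_0+2e)^3}}.\label{sigma}
\end{equation}
It increases strictly with $e/D_0$, from $0$ to $(2/\pi)\arctan(1/2)\simeq0.295$.
In particular, $2\sigma<1$. We parametrize the slit by $w>0$ through
$\sinh(w/2)=\sqrt{R/z}$, and put
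\begin{equation}
\varphi_1=\frac{\cosh\sigma w}{\sinh w},\qquad
\varphi_2=\frac{\sinh(1-\sigma)w}{\sinh^2w}.\label{phis}
\end{equation}
As shown in Appendix~\ref{apA}, the pressure problem has a unique solution, for
which
\begin{gather}
\Psi=a\varphi_1+b\varphi_2,\label{Psi}\\
b=\frac{2qR}{D\sqrt\mu},\qquad a=\frac{2K_1A}{D}-(1-\sigma)b.\label{ab}
\end{gather}

The speed of a free disk, and therefore $b$, is fixed by the balance of forces.
Appendix~\ref{apB} gives
\begin{equation}
b=b_0-ca,\qquad b_0=C\,[\,6\Delta\rho\,e(D_0+e)-\rho D_0^2\,],\label{b0}
\end{equation}
with constants $C>0$ and $0<c<1$. Thus $b_0$ has the sign of $e-e_c$, where
\begin{equation}
e_c=\frac{D_0}{2}\left(\sqrt{1+\frac{2\rho}{3\Delta\rho}}-1\right).\label{ec}
\end{equation}
We can now write
\begin{equation}
\Psi=a\varphi+b_0\varphi_2,\qquad\varphi\equiv\varphi_1-c\varphi_2,
\end{equation}
where, by Eq.~(\ref{ab}), $a$ is an increasing linear function of $A$. A disk
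towed at constant speed is covered by the same formulas with $c=0$ and
$b_0\propto V-V_*$.

We need three properties of $\varphi$ and $\varphi_2$. First, \textit{both are
positive and strictly increasing in $z$}. Indeed, $w$ decreases with $z$, and
$\partial_w\ln\varphi_1=\sigma\tanh\sigma w-\coth w<0$. For $0<m<1$, the ratio
$\sinh mw/\sinh w$ decreases with $w$, because $m\coth mw$ increases with $m$.
Hence $\varphi_2$ and
\begin{equation}
\varphi_1-\varphi_2=\coth w\,\frac{\sinh\sigma w}{\sinh w}\label{diff}
\end{equation}
are also positive and decreasing in $w$. The same is then true of
$\varphi=(1-c)\varphi_1+c(\varphi_1-\varphi_2)$.

Second, Eq.~(\ref{diff}) gives $\varphi_2/\varphi\le1/(1-c)$, while
$\varphi\sim z^{1/2}$ for large $z$.

Third, $\exp(-w)=\zeta+O(\zeta^2)$ is analytic in $\zeta=z/4R$ near the tip.
Therefore
\begin{equation}
\varphi=\zeta^{1-\sigma}[1+O(\zeta^{2\sigma})],\quad
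\varphi_2=2\zeta^{1+\sigma}[1+O(\zeta)],\label{small}
\end{equation}
and these expansions may be differentiated.

\subsection{Transition controlled by the film thickness $e$}\label{trans}

For $a<0$, the liquid near the tip is under suction, which keeps the finger open.
Let the bath pressure rise at a constant rate, so that $a=-\alpha t'$ with
$\alpha>0$ and $t'=t_c-t$. General driving is treated in Sec.~\ref{univ}.
Substitution shows that Eq.~(\ref{closed}) is solved by
\begin{equation}
Wh=\alpha t'\varphi+\frac{\alpha}{W}\Phi-b_0\varphi_2,\qquad
\Phi(z)=\int_0^z\varphi\,dy.\label{exact}
\end{equation}
This solution has the following property: \textit{the air breaks up and leaves a
bubble on the disk if and only if $e>e_c$, and a constriction appears if and only
if the air breaks up.}

Suppose first that $e\le e_c$, so that $b_0\le0$. For $t'\ge0$, every term in
Eq.~(\ref{exact}) is non-negative and non-decreasing in $z$, and the second is
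strictly increasing. The finger is therefore open at all $z>0$ and has no
constriction, up to and including $t_c$. For $t'<0$, the first term dominates at
small $z$ and would make $h$ negative. The air must then leave the disk at $t_c$,
and it does so in one piece.

Suppose next that $e>e_c$, and write
\begin{equation}
h=\frac{\alpha\varphi}{W}\,[\,t'-T(z)\,],\qquad
T=\frac{b_0\varphi_2}{\alpha\varphi}-\frac{\Phi}{W\varphi}.\label{T}
\end{equation}
For small $z$, the first term of $T$ is of order $z^{2\sigma}$ and the second is of
order $z$. Hence $T(0)=0$ and $T>0$ near the disk. For large $z$, the first term
is bounded and $T\to-\infty$. Thus $T$ attains a positive maximum $t_b'$, and we
denote by $z_b>0$ the lowest point at which it does so. The finger is open for
$t'>t_b'$. At $t'=t_b'$ it closes at $z_b$ while $h>0$ on $0<z<z_b$, which traps a
bubble. Since $T$ is analytic and not constant, this zero of $h$ is isolated. By
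continuity, $h$ has a local minimum near $z_b$ slightly earlier. This completes
the proof.

\subsection{Self-similarity and $e$-dependent exponents}

Near the disk, Eqs.~(\ref{small}) and (\ref{exact}) give, for $t'\ge0$,
\begin{equation}
h=\frac{\alpha_1z^{1-\sigma}}{W}
\left\{\Bigl[t'+\frac{z}{(2-\sigma)W}\Bigr](1+\varrho)-Ez^{2\sigma}\right\}.
\label{master}
\end{equation}
Here $\alpha_1=\alpha(4R)^{\sigma-1}$, $E=(2b_0/\alpha)(4R)^{-2\sigma}$, and the
remainder is $\varrho=O(t'+z^{2\sigma})$. For a vertical scale $z_*(t')$, we set
$\xi=z/z_*$ and $h_*=\alpha_1t'z_*^{1-\sigma}/W$.

\textit{The non-breakup class} ($e<e_c$, $E<0$). Take
$z_*=(t'/|E|)^{1/(2\sigma)}$. Since $2\sigma<1$, we have $z_*/t'\to0$, and the
second term in the square bracket drops out. As $t'\to0$, uniformly for bounded
$\xi$,
\begin{gather}
h/h_*\to\Gamma(\xi)=\xi^{1-\sigma}+\xi^{1+\sigma},\nonumber\\
\beta=\frac{1+\sigma}{2\sigma},\qquad\Delta=\frac1{2\sigma},\qquad
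\delta=\frac1{1+\sigma}.\label{classI}
\end{gather}
The blunt tip $h\sim z^{1-\sigma}$ sharpens into a cusp $h\sim z^{1+\sigma}$ at
the moment of detachment.

\textit{The transition class} ($e=e_c$, $E=0$). Take $z_*=(2-\sigma)Wt'$. In the
same sense,
\begin{gather}
h/h_*\to\Gamma(\xi)=\xi^{1-\sigma}+\xi^{2-\sigma},\nonumber\\
\beta=2-\sigma,\qquad\Delta=1,\qquad\delta=\frac1{2-\sigma}.\label{classII}
\end{gather}

Since $\sigma$ is strictly increasing, \textit{different values of $e/D_0$ give
different universality classes}. Some values are listed in Tab.~\ref{tab}. For a
given free disk, slenderness requires $e$ to be close to $e_c$. Every value of
$e/D_0$ is nevertheless accessible, either by choosing $\Delta\rho$ in
Eq.~(\ref{ec}) or by towing the disk at a speed close to $V_*$.

\begin{table}[tb]
\caption{Exponents from Eqs.~(\ref{sigma}), (\ref{classI}), and (\ref{classII}).
The last column is the exponent of the bubble length in Eq.~(\ref{bubble}) when
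$e_c$ has the listed value.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
&&\multicolumn{3}{c}{non-breakup}&\multicolumn{2}{c}{transition}&\\
$e/D_0$&$\sigma$&$\beta$&$\Delta$&$\delta$&$\beta$&$\delta$&$1/(1-2\sigma)$\\
\hline
0.5&0.111&4.99&4.49&0.90&1.89&0.53&1.29\\
1.0&0.169&3.46&2.96&0.86&1.83&0.55&1.51\\
1.5&0.200&3.00&2.50&0.83&1.80&0.56&1.67\\
2.0&0.219&2.79&2.29&0.82&1.78&0.56&1.78
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Scaling near the transition}\label{near}

For small $E\ne0$, we introduce
\begin{gather}
\ell=[\,2\sigma(2-\sigma)W|E|\,]^{1/(1-2\sigma)},\nonumber\\
X=z/\ell,\qquad S=2\sigma(2-\sigma)Wt'/\ell.
\end{gather}
As $E\to0$ at bounded $X$ and $S$, Eq.~(\ref{master}) becomes
\begin{equation}
h\simeq\frac{\alpha_1\ell^{\,2-\sigma}}{2\sigma(2-\sigma)W^2}\,
X^{1-\sigma}\bigl(S+2\sigma X\mp X^{2\sigma}\bigr),\label{cross}
\end{equation}
with the upper sign for $e>e_c$. This one function describes both sides of the
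transition.

The breakup does occur within this window. At a fixed distance from the disk and
beyond, $\Phi/\varphi$ has a positive lower bound, so that $T<0$ for small $b_0$.
Closer to the disk, Eq.~(\ref{master}) shows that a zero of $h$ requires
$t'+z/[(2-\sigma)W]\le2Ez^{2\sigma}$, which bounds $X$ and $S$.

Now $X^{2\sigma}-2\sigma X$ is strictly concave, with maximum $1-2\sigma$ at
$X=1$. Therefore, as $e\to e_c^+$,
\begin{equation}
z_b\simeq\ell\propto(e-e_c)^{\frac1{1-2\sigma}},\qquad
\frac{Wt_b'}{z_b}\to\frac{1-2\sigma}{2\sigma(2-\sigma)},\label{bubble}
\end{equation}
with $\sigma$ evaluated at $e_c$. At its birth, the bubble has the universal shape
$X^{1-\sigma}(1-2\sigma+2\sigma X-X^{2\sigma})$ on $0<X<1$. Its area scales as
$(e-e_c)^{(3-\sigma)/(1-2\sigma)}$.

Because Eq.~(\ref{small}) may be differentiated, the maximum of $T$ is unique and
non-degenerate close to the transition, with
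$T''(z_b)\simeq-(1-2\sigma)/[(2-\sigma)Wz_b]$. Let $\tau=t'-t_b'$ be the time to
breakup, and let $(h_m,z_m)$ be the constriction point. Expansion of
Eq.~(\ref{T}) about $z_b$ gives, to leading order,
\begin{gather}
h-h_m=\frac{\alpha\varphi|T''|}{2W}(z-z_m)^2,\qquad
h_m=\frac{\alpha\varphi}{W}\,\tau,\nonumber\\
z_b-z_m=\frac{\varphi'\,\tau}{\varphi|T''|}
\simeq\frac{(1-\sigma)(2-\sigma)}{1-2\sigma}\,W\tau,\label{neck}
\end{gather}
where $\varphi$, $\varphi'$, and $T''$ are taken at $z_b$. In the last stage of
breakup, the neck is thus a parabola of fixed shape that translates both
horizontally and vertically. Its exponents are $\beta=1$ and
$\Delta=\delta=1/2$.

In the laboratory frame, the constriction moves downward at a non-zero speed.
Indeed, the factor multiplying $W\tau$ in Eq.~(\ref{neck}) is less than $3$ for
$\sigma<0.3$, whereas
\begin{equation}
\frac{V_*}{W}-3=\frac{D_0^2(D+e)}{e(D^2-2e^2)}>0.
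\end{equation}

\subsection{Independence from the outer flow}\label{univ}

The exponents do not rely on the infinite bath or on the linear rise of $A$.
Consider the slender equations with any symmetric arrangement of side walls,
free surface, and pumping, and with any smooth dependence on time.
Appendix~\ref{apC} shows that the flux near the tip always has the form
\begin{equation}
\Psi=a_1(t)z^{1-\sigma}[1+O(z)]+a_2(t)z^{1+\sigma}+O(z^{2+\sigma}).\label{modes}
\end{equation}
It also shows that, if $a_1$ passes through zero at $t_c$ with
$\alpha_1=\dot a_1(t_c)>0$, then Eq.~(\ref{master}) holds with
$E=a_2(t_c)/\alpha_1$.

Equations (\ref{classI}), (\ref{classII}), and (\ref{cross}) used only
Eq.~(\ref{master}). They therefore hold for every such flow, provided that the
finger has not already closed far from the disk. The outer flow, $R$, and $\eta$
enter only through $t_c$ and the constants $\alpha_1$, $E$, and $W$. The
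conditions $\alpha_1>0$ and $E<0$ survive small changes of the driving, so the
non-breakup class needs no fine tuning. The transition class needs one parameter
to be tuned.

\section{Discussion}

\subsection{Comparison with the experiments}

The solution has several features reported in Ref.~\cite{IO}. Breakup sets in as
$e$ increases and is signaled by a constriction. The neck translates without
changing its shape. The master curves depend on $e$ but not on $R$.

Ii and Okumura also found that $\Delta/(\beta\delta)$ rises from $0.97$ to $1.5$
with $e$, which led them to consider three independent exponents. In our
solution, $\Delta=\beta\delta$ holds in all classes when $\Delta$ is defined by
the width of the scaling region. They measured $\Delta$ from the position of the
constriction, which by Eq.~(\ref{neck}) is linear in $\tau$. That definition gives
$\Delta/(\beta\delta)=2$ on the breakup side, with no violation of scaling. This
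offers a possible explanation of their trend.

The theory does not reproduce their numbers, and it does not apply to their
conditions. Their exponents were measured at $R/D$ between $2$ and $5$, where
averaging over the gap is not justified, and in a cell without drainage, far from
the neutral state. Their $\beta$ lies between $0.9$ and $1$. Their threshold lies
between $1$ and $1.5$ mm, whereas Eq.~(\ref{ec}) would give about $0.02$ mm for
their steel disk. Moreover, Eq.~(\ref{ab}) shows that $A(t_c)$ has the sign of
$b_0$, so our non-breakup class requires drainage slightly faster than $U_g$.
Whether the exponents of Ref.~\cite{IO} are asymptotic therefore remains open. A
test of the present results calls for a wide and light disk: for example,
$\Delta\rho/\rho=1/12$ gives $e_c=D_0$.

\subsection{Dimensional analysis and range of validity}\label{validity}

In Refs.~\cite{IO,Yoshino}, the dependence on $e$ was attributed to an incomplete
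separation between $e$ and the scale of the singularity. The present mechanism
survives complete separation. When $e/z$ and $D_0/z$ both tend to zero, their
ratio remains in the equations through $\mu$. The exponents are then unchanged if
$e$ and $D_0$ are multiplied by the same factor, which distinguishes the two
mechanisms.

Our results are exact for the linear problem of Eqs.~(\ref{rim}), (\ref{far}), and
(\ref{closed}). The reduction to that problem is asymptotic, and we can check its
consistency. On scales of order $R$ and times of order $R/W$, it requires
$|b_0|\ll WR$ and $\alpha\ll W^2$. Near the singularity, the neglected nonlinear
terms are of relative order $h_*/z_*$. This ratio scales as $t'^{1/2}$ in the
non-breakup class and as $t'^{1-\sigma}$ at the transition, so the approximation
improves as $t'\to0$. The slope is of order one only within a distance
$\sim t'^{1/\sigma}$ of the tip. That distance is much smaller than both $z_*$ and
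$h_*$, in agreement with assumption (iii).

We have not solved the flow inside this blunt region, and the attachment of the
tip remains an assumption. Nor have we analyzed the fingering instability
\cite{ST} of the parts of the interface where air advances, which is absent at
linear order about the neutral state.

For $e$ of order $D_0$, the disturbance pressure is of order $\rho gh$. With
$\ell_\gamma=\sqrt{\gamma/\rho g}$, where $\gamma$ is the surface tension,
curvature in the plane is negligible on scales much larger than $\ell_\gamma$. The
capillary pressure keeps the air out of the films if $h\ll\ell_\gamma^2/D$. These
conditions are compatible in a thin cell, $D\ll\ell_\gamma$, where the wetting
films left on the walls \cite{PH} are also thin. The scaling laws are thus
intermediate asymptotics, cut off when the tip reaches the capillary scale.
Because $1/\sigma$ is large, even one decade in $t'$ requires several decades in
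length, which makes a direct measurement demanding.

\subsection{Analogy with critical phenomena}

Let us measure $z$ and $t'$ in units smaller by a factor $\Lambda$, and $h$ and
$\Psi$ in units smaller by $\Lambda^{2-\sigma}$. Equation (\ref{closed}) is
invariant, and the curvature of the rim scales to zero as $\Lambda\to0$. The ratio
$\mu$ is unchanged, since both sides of the flux condition contain one derivative
of the pressure. It is therefore \textit{exactly marginal} and labels a line of
fixed points. The same structure underlies the continuously varying exponents of
the eight-vertex model \cite{Baxter,KW} and of Barenblatt's diffusion equation
\cite{GMOL}.

A term $t'^jz^\lambda$ in $\Psi$ is multiplied by $\Lambda^{j+\lambda-2+\sigma}$.
The term $t'z^{1-\sigma}$ is invariant and defines the transition class. Only two
terms grow. One is $z^{1-\sigma}$, which shifts $t_c$. The other is
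$z^{1+\sigma}$, with amplitude proportional to $e-e_c$ and RG eigenvalue
$1-2\sigma$. All remaining terms decay at least as fast as $\Lambda^{2\sigma}$.

The transition is thus analogous to a multicritical point, with the crossover
function (\ref{cross}). On one side, the dynamics flows to the non-breakup line
(\ref{classI}). On the other, it flows to the parabolic fixed point known from the
non-confined bubble \cite{Doshi,RG1}. The exponents lose their dependence on $e$
in that last stage because the singularity is no longer on the rim, where the two
mobilities meet.

\section{Conclusion}

We have solved the gap-averaged dynamics of a slender air finger entrained by a
falling disk. The solution has a breakup to non-breakup transition at the film
thickness (\ref{ec}). At and below this thickness, detachment is self-similar,
with exponents and scaling functions that depend continuously on $e/D_0$ and on
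no other parameter. Above it, the size of the bubble obeys a power law governed by
the same number $\sigma$. An uncountable family of universality classes, as
suggested by Ii and Okumura, thus follows from the equations of motion in this
limit. Extending the theory to lengths comparable with the gap, where the existing
data lie, requires the three-dimensional flow around the rim.

\appendix

\section{Solution of the pressure problem}\label{apA}

For $|Z|>1$ and $0<\arg Z<2\pi$, let $w=2\,\mathrm{artanh}\,Z^{-1/2}$. This maps
the exterior of the unit circle, cut along $Z>1$, onto the strip
$-\pi/2<\mathrm{Im}\,w<0$. The upper side of the cut is $w>0$, where
$\sinh^2(w/2)=1/(Z-1)$. Infinity corresponds to $w=0$, and the tip $Z=1$ to
$\mathrm{Re}\,w\to\pm\infty$. Define
\begin{align}
F&=\frac{(a+b)\cosh\sigma w-b\coth w\,\sinh\sigma w}{\sinh w},\nonumber\\
\sqrt\mu\,G&=\frac{(a+b)\sinh\sigma w-b\coth w\,\cosh\sigma w}{\sinh w}.
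\end{align}
Note that $F=a\varphi_1+b\varphi_2$. We claim that
\begin{align}
p_1&=\frac{D}{K_1}\,\mathrm{Im}\,F\big|_{Z=(r/R)\exp(i\theta)},\nonumber\\
p_2&=\frac{D}{K_1}\,\mathrm{Re}\,G\big|_{Z=(R/r)\exp(i\theta)}+p_0,\\
p_0&=-\frac{q}{2K_2}\Bigl(r-\frac{R^2}{r}\Bigr)\cos\theta.\nonumber
\end{align}

\textit{Slit and far field.} The function $F$ is analytic in the strip and real for
real $w$. Hence $p_1$ is harmonic and vanishes on the slit. As $w\to0$, we have
$w\simeq2Z^{-1/2}$ and $F\simeq[a+(1-\sigma)b]\sqrt Z/2$. With $a$ given by
Eq.~(\ref{ab}), this is Eq.~(\ref{far}). Both $F$ and $G$ vanish at the tip.

\textit{Films.} The function $G$ is even in $w$, and hence single-valued in
$|Z|>1$. Its only pole is at infinity, where $G\simeq-bZ/(4\sqrt\mu)$. Thus $p_2$
is harmonic for $0<r<R$, and its singular part at the center is
\begin{equation}
\Bigl(\frac{qR^2}{2K_2}-\frac{DRb}{4K_1\sqrt\mu}\Bigr)\frac{\cos\theta}{r}.
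\end{equation}
This vanishes for the value of $b$ in Eq.~(\ref{ab}).

\textit{Rim.} Here $w=k-i\pi/2$ with $k=\ln\cot(\theta/4)$, so that
$\sinh w=-i\cosh k$ and $\coth w=\tanh k$. The combinations
\begin{equation}
F\pm\sqrt\mu\,G=\frac{\exp(\pm\sigma w)}{\sinh w}\,(a+b\mp b\coth w)
\end{equation}
are then real multiples of $i\exp(\mp i\pi\sigma/2)$. Since
$\tan(\pi\sigma/2)=\sqrt\mu$,
\begin{equation}
\mathrm{Re}(F\pm\sqrt\mu\,G)=\pm\sqrt\mu\;\mathrm{Im}(F\pm\sqrt\mu\,G).
\end{equation}
The difference and the sum of these two relations give
\begin{equation}
\mathrm{Im}\,F=\mathrm{Re}\,G,\qquad\mathrm{Re}\,F=\mu\,\mathrm{Im}\,G.
\label{FG}
\end{equation}
As $p_0=0$ on the rim, the first equality is $p_1=p_2$. The Cauchy--Riemann
equations give
\begin{align}
K_1\partial_rp_1&=-(D/R)\,\partial_\theta\mathrm{Re}\,F,\nonumber\\
K_2\partial_rp_2&=-(\mu D/R)\,\partial_\theta\mathrm{Im}\,G-q\cos\theta.
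\end{align}
The second equality in Eq.~(\ref{FG}) then yields the flux condition in
Eq.~(\ref{rim}).

Outside the disk, $Z=1+(z+ix)/R$. Hence $(K_1/D)\partial_xp_1=\partial_zF$ on the
slit, and $\Psi=F$, which is Eq.~(\ref{Psi}).

For uniqueness, consider the difference of two solutions. It is $o(r^{1/2})$ at
infinity, and its expansion in $\sin(n\theta/2)$ shows that it is in fact
$O(r^{-1/2})$. It is bounded at the tip, and so vanishes there as a positive power
of the distance (Appendix~\ref{apC}). Green's identity then gives
$\int K|\nabla p|^2=0$, where $K$ is the local mobility, and the difference is
zero.

\section{Balance of forces on the disk}\label{apB}

The pressure on the rim exerts a downward force $D_0R\oint p\cos\theta\,d\theta$.
Each film exerts on the disk a downward stress
$(e/2)(\partial_zp_2+\rho g)-\eta V/e$. Adding the weight and using the divergence
theorem, we obtain
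\begin{equation}
\frac{2\pi R^2\eta}{e}(V-V_f)=(D_0+e)R\oint p\cos\theta\,d\theta,\label{force}
\end{equation}
where $V_f=ge[\Delta\rho D_0+\rho(D_0+e)]/(2\eta)$. The identity
$D^3-2e^3=D_0^3+6e(D_0+e)^2$ gives
\begin{equation}
V_f-V_*=\frac{gD_0\,[\,6\Delta\rho\,e(D_0+e)-\rho D_0^2\,]}{12\eta(D_0+e)}.
\label{Vf}
\end{equation}

The integral in Eq.~(\ref{force}) equals $-(D/K_1)(aI_1+bI_2)$, with
$I_j=-\oint\mathrm{Im}\,\varphi_j\cos\theta\,d\theta$. On the rim,
$\cos\theta=1-2\,\mathrm{sech}^2k$ and $|d\theta|=2\,\mathrm{sech}\,k\,|dk|$. With
$c_\sigma=\cos(\pi\sigma/2)$, we also have
\begin{align}
\mathrm{Im}\,\varphi_1&=c_\sigma\cosh\sigma k\;\mathrm{sech}\,k,\nonumber\\
\mathrm{Im}(\varphi_1-\varphi_2)&=c_\sigma\sinh\sigma k\,\tanh k\;\mathrm{sech}\,k.
\end{align}
Let $M_n=\int_{-\infty}^\infty\cosh\sigma k\;\mathrm{sech}^nk\,dk$. From
$(\mathrm{sech}^2k)''=4\,\mathrm{sech}^2k-6\,\mathrm{sech}^4k$, we find
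$M_4=(4-\sigma^2)M_2/6$. With one integration by parts in the second line,
\begin{align}
I_1&=2c_\sigma(2M_4-M_2)=\tfrac23c_\sigma(1-\sigma^2)M_2>0,\nonumber\\
I_2-I_1&=\sigma c_\sigma(M_2-M_4)>0.
\end{align}

By Eq.~(\ref{ab}), $b=N(V-V_*)$ with $N=2R(D_0+e)/(D\sqrt\mu)$. Equation
(\ref{force}) becomes
\begin{equation}
b=N(V_f-V_*)-\chi(aI_1+bI_2),
\end{equation}
where $\chi=NeD(D_0+e)/(2\pi\eta RK_1)>0$. Hence $b=b_0-ca$ with
\begin{equation}
b_0=\frac{N(V_f-V_*)}{1+\chi I_2},\qquad c=\frac{\chi I_1}{1+\chi I_2}.
\end{equation}
Since $0<I_1<I_2$, we have $0<c<1$. Together with Eq.~(\ref{Vf}), this proves
Eq.~(\ref{b0}).

\section{Modes near the tip}\label{apC}

Near the tip, $p_1$ and $p_2-p_0$ are harmonic and satisfy Eq.~(\ref{rim}) with
$q=0$, whatever the outer flow. The conformal map $s=(z+ix)/(2R+z+ix)$ preserves
these conditions. It sends the rim to the imaginary axis and the slit into the
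positive real axis. Write $s=|s|\exp(i\vartheta)$. By symmetry, it suffices to
consider $0<\vartheta<\pi$, with zero pressure at $\vartheta=0$ and zero flux at
$\vartheta=\pi$.

Separated solutions are $B_1|s|^\lambda\sin\lambda\vartheta$ for
$\vartheta<\pi/2$ and $B_2|s|^\lambda\cos\lambda(\pi-\vartheta)$ for
$\vartheta>\pi/2$. The conditions on the rim are
\begin{align}
B_1\sin(\pi\lambda/2)&=B_2\cos(\pi\lambda/2),\nonumber\\
B_1\cos(\pi\lambda/2)&=\mu B_2\sin(\pi\lambda/2).
\end{align}
They require $\cot^2(\pi\lambda/2)=\mu$, as for the antiplane crack
\cite{Erdogan}. The positive roots are
\begin{equation}
\lambda=1-\sigma,\ 1+\sigma,\ 3-\sigma,\ 3+\sigma,\ \ldots
\end{equation}
The angular functions are the eigenfunctions of a Sturm--Liouville problem with
weight $K$, and are complete. A bounded pressure is therefore a sum of these
modes, with no negative powers. The coefficients are projections of the pressure
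on a fixed small circle in the $s$ plane. They are smooth in time if that pressure
is, and the series can be differentiated inside the circle. On the slit,
$s=(z/2R)[1+O(z)]$. Since $3-\sigma>2+\sigma$, we obtain Eq.~(\ref{modes}) and its
derivative with respect to $z$.

If $a_1$ has a simple zero at $t_c$, then $a_1=-\alpha_1t'[1+O(t')]$ and
$a_2=\alpha_1E+O(t')$. We insert these in Eq.~(\ref{char}) and use
\begin{equation}
(1-\sigma)\int_0^z\Bigl(t'+\frac{z-y}{W}\Bigr)\frac{dy}{y^{\sigma}}
=z^{1-\sigma}\Bigl[t'+\frac{z}{(2-\sigma)W}\Bigr].
\end{equation}
For $t'\ge0$, the first mode contributes to $Wh$ this expression times
$\alpha_1[1+O(t'+z)]$. The other modes contribute
$-\alpha_1Ez^{1+\sigma}+O((t'+z)z^{1+\sigma})$. The sum is Eq.~(\ref{master}), with
$\varrho=O(t'+z^{2\sigma})$.

\end{document}
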